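# Quasi-Adiabatic Continuation with Coulomb Forces: Goldstone's Theorem and Flux Periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend two theorems of Hastings to lattice systems whose density–density interaction is not summable. For a potential $r^{-\alpha}$ in $d$ dimensions we prove Goldstone's theorem, with an arbitrary set of low-lying states, for all $\alpha>\max(0,d-2)$, that is, up to the Coulomb exponent. We then prove that a spin gap permits the insertion of $\pi$ flux even with unscreened Coulomb forces. For $1/r$ interactions on an $L\times L$ torus, the $\pi$-flux Hamiltonian has an eigenvalue that agrees with the zero-flux ground state energy to all orders in $1/L$. For $1/r$ interactions in three dimensions the energy cost is $o(L)$, whereas the energy of a superconductor varies with flux by an amount of order $L$.

---

A gap has strong consequences for a lattice system with a continuous symmetry. Hastings [1] established two of them by quasi-adiabatic continuation [2]. First, charged correlations decay when averaged over any gapped set of low-lying states. Second, a spin gap allows half a flux quantum to be threaded through a ring at almost no cost, which partly answers a question of Kivelson, Rokhsar and Sethna on $hc/2e$ periodicity [3]. Both proofs need exponentially decaying interactions and so exclude the Coulomb force. This exclusion matters. The Coulomb force is expected to invalidate the first statement, by the Anderson–Higgs mechanism [4], and to leave the second intact.

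The known extensions stop well short of this case. Power-law Lieb–Robinson bounds [5,6] require $\alpha>d$, and the continuation of Teufel and Wessel [7] requires $\alpha>3d+1$. The closest result on flux is due to Ma [8]. For couplings between singlet operators with $\alpha>\max(3d-1,4d-3)$, he inserts a twist into a unique gapped ground state with a power-law error. Related results concern short-range gapped systems [9] and bosonized chains [10]. Lattice Goldstone theorems assume summable interactions [11,12], or else $d<2$ [6,13]. Swieca [14] identified $1/r$ as the borderline in the three-dimensional continuum, but the general theorem in that setting assumes the decay of unequal-time commutators [15].

We begin with notation. We then prove a commutator bound that replaces locality, and apply it to the two problems in turn.

The lattice is a $d$-dimensional torus with $N$ sites, period $L$ in the direction $x_1$, and graph distance $|x-y|$. Each site carries a fixed number of fermion modes $c_{x\sigma}$, with total occupation $n_x$. An operator is *neutral* if it commutes with $Q=\sum_x n_x$. We consider

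$$H=\sum_x h_x+U,\qquad U=\tfrac12\sum_{x,y}V_{xy}n_xn_y+\sum_x u_xn_x. \tag{1}$$

Each $h_x$ is Hermitian, neutral, of norm at most one, and supported within distance $R$ of $x$. The matrix $V$ is real and symmetric, and the real numbers $u_x$ are arbitrary.

Only differences of $V$ will matter. For two *dipoles* $e=(x,y)$ and $e'=(x',y')$, put

$$V(e,e')=V_{xx'}-V_{xy'}-V_{yx'}+V_{yy'}, \tag{2}$$

and define, with $e,e'$ running over oriented bonds,

$$\kappa_\epsilon=\max_e\sum_{e'}|V(e,e')|\,(1+{\rm dist}(e,e'))^\epsilon,\qquad \kappa=\kappa_0. \tag{3}$$

We write $\kappa(r)$ for $\kappa$ computed with the dipoles $(x,x\pm r)$ included as well.

On a cubic torus, we say that $V$ has *exponent* $\alpha>0$ if $V_{xy}=v(x-y)+{\rm const}$, where $v$ and its second differences obey

$$|v(x)|\le C(1+|x|)^{-\alpha},\qquad |\nabla\nabla v(x)|\le C(1+|x|)^{-\alpha-2}. \tag{4}$$

The periodic $1/r$ potential has exponent $1$. Summation gives

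$$\begin{aligned}\kappa_\epsilon&\le C &&(\epsilon<\alpha+2-d),\\ \kappa&\le C\log L &&(\alpha=d-2),\\ \kappa(r)&\le C|r|^{d-\alpha} &&(d-2<\alpha<d).\end{aligned} \tag{5}$$

For the last bound, estimate the four terms of (2) separately when ${\rm dist}(e,e')\le4|r|$. At larger distances, write each long dipole as a sum of $|r|$ bonds.

Constants $C,c$ may depend on $d$, $R$, the number of modes, the constant in (4), and the order of any expansion. They never depend on $L$, $N$ or $u_x$. We write $O(t)=e^{iHt}Oe^{-iHt}$ and ${\rm ad}_AB=[A,B]$.

## I. Quasi-Adiabatic Continuation without Summability

### A. Main Results

Quasi-adiabatic continuation is generated by time-averaged currents. To control it, we need to know how strongly one evolved neutral operator affects all the others together.

Let $\mathcal B$ consist of the dipoles with $|x-y|\le1$, together with the dipoles $(x,x\pm r)$ in Sec. II only. Let $\bar\kappa$ be $\kappa$ or $\kappa(r)$ accordingly, and fix $\omega\ge\sqrt{1+\bar\kappa}$. An operator is *local at $x$* if it is neutral, has norm $O(1)$, and is supported on sites reachable from $x$ by $O(1)$ dipoles of $\mathcal B$.

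To each $e=(x,y)\in\mathcal B$ we attach the hops $b=c^\dagger_{x\sigma}c_{y\sigma'}$ and the field $\mathcal E_e=\sum_z(V_{xz}-V_{yz})n_z$. For a real number $\gamma_e$,

$$[U,b]=(\mathcal E_e+\gamma_e)\,b,\qquad [\mathcal E_{e'},b]=V(e',e)\,b. \tag{6}$$

We call the operators $b$ and $\mathcal E_e/\omega$ *probes*. We allow one further probe $p_*$, used only in Sec. III C. It must commute with every $n_x$, and $[p_*,a]$ must be local at $x$ whenever $a$ is. Summing over probes, define

$$D_j(O)=\sum_{p_1,\dots,p_j}\|{\rm ad}_{p_1}\cdots{\rm ad}_{p_j}O\|,\qquad \|O\|_{(n)}=\sum_{j=1}^n\omega^{-j}D_j(O), \tag{7}$$

with $D_0(O)=\|O\|$. We will show that for every $O$ and $n\ge1$,

$$\|O(t)\|_{(n)}\le e^{C\omega|t|}\,\|O\|_{(n)}. \tag{8}$$

Two related bounds will be used. Let each of $X_0,\dots,X_n$ be a sum $\sum_xa_x$, with $a_x$ local at $x$, evolved for a time at most $T$ in absolute value, where $T\ge1$. Any of $X_1,\dots,X_n$ may instead be an evolved $p_*$. Then

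$$\|{\rm ad}_{X_n}\cdots{\rm ad}_{X_1}X_0\|\le CNe^{C\omega T}. \tag{9}$$

If $\mathcal B$ has no long dipoles and $\kappa_\epsilon\le C$, then also

$$\sum_y(1+|x-y|)^\epsilon\,\|[a'_y,a_x(t)]\|\le Ce^{C|t|}. \tag{10}$$

### B. Proof

We use three elementary facts.

(i) A local operator $a$ is a bounded linear combination of $O(1)$ products of nearby hops. Indeed, it is a polynomial in bilinears, and $c_i^\dagger c_k=[c_i^\dagger c_j,c_j^\dagger c_k]$ for distinct modes. Hence $[a,O]$ is a sum of $O(1)$ terms $a'[b,O]a''$ with $a',a''$ local.

(ii) Only $O(1)$ hops fail to commute with a local $a$. By (6) it follows that $D_j(a)\le C(1+\bar\kappa/\omega)^j\le C\omega^j$. Similarly $D_j(\mathcal E_e)\le C\bar\kappa\,\omega^{j-1}\le C\omega^{j+1}$ for $j\ge1$.

(iii) By the Leibniz rule and (ii), $D_j(a'Xa'')\le C\sum_{i\le j}\omega^{j-i}D_i(X)$.

Put $X={\rm ad}_{p_1}\cdots{\rm ad}_{p_n}O(t)$ and $O_l={\rm ad}_{p_{l+1}}\cdots{\rm ad}_{p_n}O(t)$. The Jacobi identity gives

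$$\dot X=i[H,X]+i\sum_l{\rm ad}_{p_1}\cdots{\rm ad}_{p_{l-1}}\big[[p_l,H],O_l\big].$$

If $p_l$ is a hop $b$ on the dipole $e$, then

$$\big[[b,H],O_l\big]=\sum_x\big[[b,h_x],O_l\big]-[\mathcal E_e,O_l]\,b-(\mathcal E_e+\gamma_e)[b,O_l].$$

The last term is the dangerous one, since $\mathcal E_e$ is not bounded uniformly in the volume. However, when no outer commutator falls on $\mathcal E_e$, it contributes $-i(\mathcal E_e+\gamma_e)X$ to $\dot X$. Together with $i[H,X]$, these contributions have the form $i(H'X-XH)$ with $H'$ Hermitian. As in the Lieb–Robinson argument [5], they do not change $\|X\|$.

The remaining terms are of four kinds.

- Those from $[b,h_x]$ or $[p_*,h_x]$ are expanded by (i). After summing over $p_l$, each commutator of a hop with $O_l$ has total weight $O(1)$.
- The term $[\mathcal E_e,O_l]b$ contains $\omega$ times the commutator with a probe.
- For $p_l=\mathcal E_e/\omega$, we expand $\sum_x[\mathcal E_e,h_x]/\omega$ by (i) and (6). After summing over $e$, each commutator of a hop with $O_l$ has total weight at most $C\bar\kappa/\omega\le C\omega$.
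- The terms in which $j\ge1$ outer commutators fall on $\mathcal E_e$ sum to at most $C\omega^{j+1}D_{n-j}(O(t))$, by (ii).

We use (iii) for the outer commutators and sum over all probes. For $t\ge0$,

$$D_n(O(t))\le D_n(O)+C\omega\int_0^t\sum_{i=1}^n\omega^{n-i}D_i(O(s))\,ds.$$

Grönwall's inequality gives (8), and negative times are treated in the same way.

Next, (i) and (iii) imply

$$\sum_x\Big(\|[a_x,O]\|+\|[a_x,O]\|_{(n-1)}\Big)\le C\omega\|O\|_{(n)}. \tag{11}$$

The same bound holds for the single commutator $[p_*,O]$, by definition. By (ii), $\|\sum_xa_x\|_{(n)}\le CN$. Since $[A(t),O]=[A,O(-t)](t)$, alternate use of (8) and (11) proves (9). The powers of $\omega$ are absorbed in the exponential.

For (10), repeat the case $n=1$ with each probe weighted by $(1+{\rm dist}(p,x))^\epsilon$. By the triangle inequality, this only replaces $\kappa$ by $C\kappa_\epsilon$.

## II. Goldstone's Theorem with Long-Range Forces

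### A. Statement of Result and Examples

Take a cubic torus. Let $P$ project onto the lowest $k$ levels of $H$, either in the whole Fock space or in one charge sector. Assume that they are separated from the other levels by at least $\Delta$, where $0<\Delta\le1$. As in [1], both $k$ and the splitting among these levels are arbitrary, and $\langle O\rangle={\rm tr}(PO)/k$.

Let $\phi_x$ have norm at most one and support within distance $R$ of $x$, with $[Q,\phi_x]=q\phi_x$ for a fixed integer $q\neq0$. We will show that for every $r\ne0$,

$$\frac1N\sum_x\big|\langle\phi_x\phi^\dagger_{x+r}\rangle\big|\le \frac{C\sqrt{1+\kappa(r)}}{\Delta\,|r|}. \tag{12}$$

In particular, if $V$ has exponent $\alpha$ with $\max(0,d-2)<\alpha<d$, then

$$\frac1N\sum_x\big|\langle\phi_x\phi^\dagger_{x+r}\rangle\big|\le \frac{C}{\Delta}\,|r|^{-(\alpha-d+2)/2}. \tag{13}$$

Faster decaying potentials satisfy (4) with an exponent in this range. For translation-invariant systems all terms on the left are equal, so the bound is pointwise.

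For example, let $\phi_x$ be a Cooper pair operator. Long-range order at $|r|\sim L$ then forces $\Delta\le CL^{-(\alpha-d+2)/2}$. In three dimensions this rules out an Anderson–Higgs gap for every $\alpha>1$.

The exponent is that of the plasmon. In the harmonic approximation, the squared frequency at wave number $\lambda$ is proportional to $\lambda^2\hat v(\lambda)\sim\lambda^{\alpha-d+2}$, and a gap opens at $\alpha=d-2$. This suggests that (13) is optimal, although we do not prove so for bounded occupation numbers.

The result also holds for hard-core bosons, and hence for spin-$\frac12$ systems. The commutator in (i) then acquires a factor $1-2c_j^\dagger c_j$, which is its own inverse.

### B. Proof

We start from inequalities of Bogoliubov–Wagner type [16]. Let $i$ label eigenstates inside the sector $P$ and $j$ those outside, and put $\|A\|_*^2=k^{-1}\sum_{i,j}(|A_{ij}|^2+|A_{ji}|^2)$. Matrix elements within the sector cancel from the average of a commutator. Therefore

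$$|\langle[A,B]\rangle|\le\|A\|_*\|B\|_*,\qquad \Delta\|A\|_*^2\le\langle[A^\dagger,[H,A]]\rangle. \tag{14}$$

Relabel the axes so that $|r|/d\le|r_1|\le L/2$. Choose $\lambda\in2\pi\mathbb Z/L$ with $\pi/2\le\lambda|r_1|\le3\pi/2$, and put $A=\sum_xe^{i\lambda x_1}n_x$. This operator commutes with $U$, and each $h_x$ is neutral. Hence $[H,A]$ is $|r|^{-1}$ times a sum of local operators, and $\Delta\|A\|_*^2\le CN/|r|^2$.

For $M_x=\phi_x\phi_{x+r}^\dagger$ we have

$$[A,M_x]=q\,e^{i\lambda x_1}(1-e^{i\lambda r_1})M_x+O(1/|r|),$$

and $|1-e^{i\lambda r_1}|\ge\sqrt2$. We can therefore choose phases $z_x$ such that $M=\sum_xz_xM_x$ obeys

$$\sum_x|\langle M_x\rangle|\le|\langle[A,M]\rangle|+CN/|r|. \tag{15}$$

The double commutator of $M$ contains the uncontrolled field $\mathcal E_{(x,x+r)}$, so we first average $M$ over a short time. Take $\omega=1+\kappa(r)$. Then $D_1(M_x)\le C$ by (ii), and (8) gives $D_1(M_x(t))\le C$ for $|t|\le2/\omega$. For such times, (i) gives $\|[X,M(t)]\|\le CN$ for any sum $X$ of local operators, including $X=M^\dagger$.

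Let $\bar M=\int w(t)M(t)\,dt$ with $w(t)=\omega\max(0,1-\omega|t|)$. Since $[H,\bar M]=i\int w'(t)M(t)\,dt$ and $\int|w'|=2\omega$, (14) gives

$$\Delta\|\bar M\|_*^2\le C\omega N.$$

Also $\langle[A,M(t)]\rangle=\langle[A(-t),M]\rangle$. Its time derivative is $-i\langle[[H,A],M(t)]\rangle=O(N/|r|)$. Hence

$$|\langle[A,M]\rangle|\le\|A\|_*\|\bar M\|_*+\frac{CN}{|r|}\le\frac{CN\sqrt\omega}{\Delta|r|}.$$

With (15) this proves (12), and (13) follows from (5).

## III. Flux Quantization with Coulomb Forces

### A. Examples and Statement of Result

Now let the modes be spin-$\frac12$ electrons, fix the electron number, and let each $h_x$ be invariant under $SU(2)$ spin rotations. Place a *seam* between $x_1=L-1$ and $x_1=0$. The Hamiltonian $H_\pi$ with flux $\pi$ is obtained by conjugating each $h_x$ that crosses the seam by the fermion parity of its sites on one side. Let $E_0$ and $E_\pi$ be the ground state energies of $H$ and $H_\pi$.

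A slowly varying gauge transformation always gives $E_\pi-E_0\le CN/L^2$. This is also the order of the flux dependence of a superconductor. Flux quantization in units of $hc/2e$ means that the cost of $\pi$ flux is much smaller.

We assume a *spin gap*: every eigenstate of $H$ with nonzero total spin has energy at least $E_0+\Delta$, where $0<\Delta\le1$. The singlet spectrum may be gapless and the ground state may be degenerate. Nothing is assumed about the spectrum of $H_\pi$. An $s$-wave superconductor and a doped short-range resonating valence bond state are the intended examples.

We will show that, in any dimension,

$$E_\pi-E_0\le C\,\frac N{L^2}\,\exp\!\Big[-\frac{c\,\Delta\log L}{\sqrt{1+\kappa}}\Big]. \tag{16}$$

For $\alpha>d-2$ this gains a power of $L$. For the Coulomb potential on an $L\times L\times L$ torus it gives

$$E_\pi-E_0\le C\,L\,e^{-c\Delta\sqrt{\log L}}=o(L). \tag{17}$$

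In two dimensions much more is true. Suppose that $N\le CL^2$ and that $\kappa_\epsilon\le C$ for some $\epsilon>0$. Then for every positive integer $\nu$,

$$\mathrm{dist}\big(E_0,\ \mathrm{spec}\,H_\pi\big)\le C_\nu L^{-\nu}, \tag{18}$$

where $C_\nu$ also depends on $\Delta$, $\epsilon$ and the assumed bounds. By (5), this covers the $L\times L$ torus with any exponent $\alpha>0$, including the unscreened $1/r$ potential. On thinner rings, $N\le L^{2-\epsilon}$, (18) holds with $U$ an *arbitrary* real function of the occupations $n_x$.

The $h_x$ may already contain a flux $\Phi$. If the spin gap holds at both $\Phi$ and $\Phi+\pi$, the bounds (16)–(18) therefore apply to the absolute difference of the two ground state energies.

### B. Proof in Any Dimension

As in [1], we trade the magnetic flux for a spin twist. We may take $L$ large. Let $\psi$ be a normalized ground state, let $\tilde H=H-E_0$, and let $P$ now project onto $\tilde H\le\Delta/2$. All states in $P$ are singlets.

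*Time averaging.* Let $\bar O$ be the result of averaging $O(t)$ over $|t|\le4/\Delta$, $\ell$ times in succession. For $\ell\ge1$ we have $\bar O=\int w(t)O(t)\,dt$, with a probability density $w$ supported in $|t|\le T=4\ell/\Delta$. For $\ell\ge2$, also $\int|w'|\le1$. Such averaged charges are also used in [17].

Write $\vec S_x=c_x^\dagger\vec\tau c_x$, with $\vec\tau$ the Pauli matrices. Let $S=\sum_x\vec f(x)\cdot\vec S_x$, where $\vec f$ is real and changes by $O(1/L)$ across every bond. We claim that

$$\|\tilde H^{1/2}\bar SP\|^2\le C\,4^{-\ell}N/L^2. \tag{19}$$

To see this, put $\Theta_x=\sum_{|y-x|\le R}(\vec f(y)-\vec f(x))\cdot\vec S_y$, which has norm $O(1/L)$. By spin symmetry $[S,h_x]=[\Theta_x,h_x]$. The total spin annihilates $P$, so

$$P[S,[H,S]]P=\sum_xP[\Theta_x,[h_x,\Theta_x]]P=O(N/L^2).$$

The range of $SP$ has spin one and so lies in $\tilde H\ge\Delta$. Let $B=\tilde H^{1/2}SP$. The identity $2S\tilde HS=[S,[H,S]]+S^2\tilde H+\tilde HS^2$ gives

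$$2\|B\|^2\le CN/L^2+\Delta\|SP\|^2\le CN/L^2+\|B\|^2.$$

This is (19) for $\ell=0$.

Let $B'$ be a single average of $B$. Then $\|[H,B']\|\le\Delta\|B\|/4$. Since $B'$ raises the energy by at least $\Delta/2$,

$$B'=\int_0^\infty e^{-sH}[H,B']e^{sH}ds,\qquad\text{so}\qquad \|B'\|\le\tfrac12\|B\|.$$

Repeating this $\ell$ times proves (19).

*A twist of zero mean.* Choose arcs $I_1,\dots,I_4$ of length $\lfloor L/8\rfloor$, in this order along $0\le x_1<L$. Keep them at least $L/20$ from each other and from the seam. Let $F_j(x_1)$ be $0$ before $I_j$, linear on $I_j$, and $1$ after it. Take

$$\vec f=\tfrac\pi2\,(F_1-F_3,\ F_2-F_4,\ 0),\qquad H^\lambda=U+\sum_xe^{i\lambda\Theta_x}h_xe^{-i\lambda\Theta_x}.$$

The function $\vec f$ vanishes on both sides of the seam. Nevertheless $H^1$ is unitarily equivalent to $H_\pi$. Indeed, rotate the spin at $x$ by

$$\Omega(x_1)=e^{-i\pi F_4\tau^2/2}\,e^{-i\pi F_3\tau^1/2}\,e^{i\pi F_2\tau^2/2}\,e^{i\pi F_1\tau^1/2}.$$

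This leaves $U$ unchanged. At most one $F_j$ varies on the support of $h_x$, so away from the seam the rotation conjugates $h_x$ by $e^{i\Theta_x}$. At the seam, $\Omega$ jumps from $\tau^2\tau^1\tau^2\tau^1=-1$ to $1$, which cancels the flux.

To first order in $\lambda$, this twist is a pure gauge. Its linear response is therefore known exactly, with no use of locality. This is what allows us to reach the Coulomb exponent.

*The trial state.* Put $J=\partial_\lambda H^\lambda|_{0}=i[S,H]$ and

$$G=S-\bar S=\int dt\,w(t)\int_0^tJ(s)\,ds.$$

Let $e(\lambda)=\langle\psi,e^{-i\lambda G}H^\lambda e^{i\lambda G}\psi\rangle$, so that $E_\pi\le e(1)$. Clearly $e(0)=E_0$ and $e'(0)=0$.

We have $J\psi=-i\tilde HS\psi$. As above, the expectation of $\partial_\lambda^2H^\lambda|_0$ in $\psi$ is $2\langle\psi,S\tilde HS\psi\rangle$. Hence

$$\tfrac12e''(0)=\langle(S-G)\psi,\tilde H(S-G)\psi\rangle=\|\tilde H^{1/2}\bar S\psi\|^2\le C4^{-\ell}N/L^2. \tag{20}$$

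The third derivative is a sum of expectations of ${\rm ad}_G^{\,j}\,\partial_\lambda^{3-j}H^\lambda$ with $0\le j\le3$. For $j<3$, the operator $\partial_\lambda^{3-j}H^\lambda$ is $L^{j-3}$ times a sum of local operators. For $j=3$, we use $[G,H]=-i(J-\bar J)$, and note that $H^\lambda-H$ is $L^{-1}$ times such a sum. Then (9), with $\omega=\sqrt{1+\kappa}$, gives

$$|e'''(\lambda)|\le CNL^{-3}e^{C_1\omega T}\qquad(0\le\lambda\le1).$$

Choose $\ell=\lfloor\Delta\log L/8C_1\omega\rfloor$, so that $e^{C_1\omega T}\le L^{1/2}$. If this gives $\ell=0$, then $G=0$ and the estimates are immediate. Taylor's formula and (20) now prove (16).

### C. Proof to All Orders

The norm estimates restrict us to $T=O(\log L)$, so time averaging alone gains only a power of $L$. To prove (18) we show that the averaged spin polarization is extremely unlikely to be near $\frac14$ modulo $1$. A function of it that changes sign only there then carries $\psi$ to flux $\pi$. The link between localized polarization and insensitivity to flux goes back to Kohn [18]. Our nested cutoffs are of Agmon type [19].

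*The polarization.* Let $H_\theta$ be obtained by conjugating the terms that cross the seam by $\exp(i\theta\sum_yS^3_y)$, where $y$ runs over their sites on the side of small $x_1$. Since $e^{i\pi S_y^3}=(-1)^{n_y}$, this gives $H_\pi$ at $\theta=\pi$. Let $H$ act on $2\pi$-periodic vector-valued functions of $\theta$ as multiplication by $H_\theta$, and define

$$Y_j=\sum_xF_j(x_1)S^3_x-i\partial_\theta,\qquad Y=Y_1. \tag{21}$$

We keep only hops with $\sigma=\sigma'$ and local operators that conserve the total $S^3$, and twist them in the same way. The derivative in (21) compensates the jump of $F_j$ at the seam. Thus $p_*=LY$ is an admissible probe, and Sec. I applies, with norms maximized over $\theta$. The current $J_j=i[H,Y_j]$ is $L^{-1}$ times a sum of local operators supported near $I_j$.

The average $\bar Y$ differs from $Y$ by a smooth Hermitian multiplication operator. So $e^{is\bar Y}$ shifts $\theta$ by $s$ and applies a unitary: it is the quasi-adiabatic continuation in the flux. For smooth $g$ of period $2$, the operator $g(\bar Y)$ is a Fourier series in $e^{i\pi\bar Y}$. It therefore acts on the pair of values at $\theta=0,\pi$, as do all multiplication operators. This restriction does not increase norms.

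We place $\psi$ at $\theta=0$. Then $g(\bar Y)\psi$ lies at $\theta=0$ if $g(y+1)=g(y)$, and at $\theta=\pi$ if $g(y+1)=-g(y)$.

A rotation by $\pi$ about the first spin axis, combined with $\theta\to-\theta$, preserves $H$ and reverses $\bar Y$. Hence, for odd $g$ of period $1$, the vector $g(\bar Y)\psi$ is orthogonal to all singlets, and

$$\langle g(\bar Y)\psi,\tilde H\,g(\bar Y)\psi\rangle\ge\Delta\|g(\bar Y)\psi\|^2. \tag{22}$$

*Two expansions.* Let $X$ be self-adjoint. Let $g$ be real and smooth, and either periodic or constant outside a bounded interval on each side. Writing $g^{(j)}$ for $g^{(j)}(X)$, we have

$$g\,O=\sum_{j<n}\frac1{j!}({\rm ad}_X^jO)\,g^{(j)}+O(\|{\rm ad}_X^nO\|), \tag{23}$$

$$[g,[H,g]]=\sum_{\substack{j,l\ge1\\ j+l<n}}\frac{(-1)^j}{j!\,l!}\,g^{(j)}({\rm ad}_X^{j+l}H)\,g^{(l)}+O(\|{\rm ad}_X^nH\|). \tag{24}$$

To prove them, write $g$ as a superposition of exponentials. Then (23) is Taylor's formula for $e^{isX}Oe^{-isX}$. For (24), put $K(s)=e^{-isX}He^{isX}$ and expand the bracket in

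$$[e^{isX},[H,e^{is'X}]]=e^{isX}\big(K(0)-K(s)-K(-s')+K(s-s')\big)e^{is'X}.$$

The remainders contain factors $s$ and $ss'$, so only the rapidly decaying Fourier transform of $g'$ enters. The expectation in $\psi$ of the left side of (24) is $2\langle g\psi,\tilde Hg\psi\rangle$.

*Parameters.* Put $m=2\nu+4$, $n=m+4$ and $\mu=\min(\epsilon/2,1/20)$. Define the multiplication operator

$$\Gamma=[\bar Y,[H,\bar Y]].$$

The operators $[H,\bar Y]$ and $[H,[H,\bar Y]]$ are integrals of $J_1(t)$ against $w$ and $w'$. Also $[H,\Gamma]=[\bar Y,[H,[H,\bar Y]]]$, and ${\rm ad}_\Gamma$ is the commutator of ${\rm ad}_{\bar Y}$ and ${\rm ad}_{[H,\bar Y]}$. So (9) applies to all the nested commutators below.

Take $\ell=\lfloor\delta\log L\rfloor$, with $\delta>0$ so small that every factor $(1+T)e^{C\omega T}$ that occurs is at most $CL^\mu$. Since $N\le CL^2$, we obtain for $1\le j\le n$

$$\|{\rm ad}_{\bar Y}^jH\|\le CL^{2-j+\mu},\qquad \|{\rm ad}_\Gamma^jH\|\le CL^{2-2j+\mu},\qquad \|{\rm ad}_\Gamma^j\bar Y\|\le CL^{1-2j+\mu}. \tag{25}$$

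In particular $\|\Gamma\|\le CL^\mu$. Finally, put $\beta=\min(\delta,\mu/2)$ and $\rho=L^{-\beta}$.

*Step 1: $\Gamma$ is small at low energy.* Work at $\theta=0$. The operators $A=Y_1-Y_2$ and $A'=Y_1-Y_3$ have the form of $S$ in (19). Expanding the double commutator and using (19) gives

$$\|P[\bar A,[H,\bar A']]P\|\le C4^{-\ell}.$$

This double commutator differs from $\Gamma$ by three terms $[\bar Y_i,[H,\bar Y_j]]$ with $i\ne j$. For these, $[Y_i,J_j]=0$ and $Y_i(s)=Y_i+\int_0^sJ_i(t)\,dt$. The arcs are at least $L/20$ apart, so (10) bounds each such term by

$$2T\sup_{|t|\le2T}\|[J_i(t),J_j]\|\le CL^{\mu-\epsilon}.$$

For large $L$, therefore,

$$\|P\Gamma P\|\le\rho/2. \tag{26}$$

*Step 2: $\Gamma$ is rarely large in $\psi$.* Let $\varphi$ lie in the spectral subspace $\Gamma\ge\rho$. By (26), $\|(1-P)\varphi\|\ge\rho\|\varphi\|/4\|\Gamma\|$, and so

$$\langle\varphi,\tilde H\varphi\rangle\ge cL^{-4\mu}\|\varphi\|^2.$$

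Take $X=\Gamma/\rho$. Choose smooth steps $0\le g_i\le1$ supported in $(1,\infty)$, with $g_0=1$ on $[2,\infty)$ and $g_{i+1}=1$ on the support of $g_i$. By (25), $\|{\rm ad}_X^jH\|\le CL^{-2+3\mu}$ for $2\le j\le n$, and $\|{\rm ad}_X^nH\|\le CL^{-m-1}$. Applying the lower bound to $\varphi=g_i(X)\psi$ and using (24), we find

$$\|g_i(X)\psi\|^2\le CL^{-2+7\mu}\|g_{i+1}(X)\psi\|^2+CL^{-m}.$$

After $m$ iterations,

$$\|\mathbf 1(\Gamma\ge2\rho)\psi\|^2\le CL^{-m}. \tag{27}$$

*Step 3: the same holds for $g(\bar Y)\psi$.* Let $g$ be real and smooth with period $1$. By Duhamel's formula, ${\rm ad}_\Gamma^je^{is\bar Y}$ is a sum of integrals of products of unitaries and factors ${\rm ad}_\Gamma^i\bar Y$, whose orders $i$ add up to $j$. By (25), its norm is at most $C(1+|s|)^jL^{-j(1-\mu)}$. Hence $\|{\rm ad}_X^jg(\bar Y)\|\le CL^{-j(1-2\mu)}$.

Apply (23) with $O=g(\bar Y)$ and a smooth step in $X$ that rises from $0$ to $1$ on $[2,3]$. By (27), $\|\mathbf 1(\Gamma\ge3\rho)g(\bar Y)\psi\|^2\le CL^{-m}$. Thus

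$$\langle g(\bar Y)\psi,\Gamma\,g(\bar Y)\psi\rangle\le3\rho\|g(\bar Y)\psi\|^2+CL^{1-m}. \tag{28}$$

*Step 4: $\bar Y$ avoids $\frac14$.* Choose smooth odd functions $g_i$ of period $1$ that vanish near $0$ and $\frac12$. Require $|g_i|\le1$, $g_0=1$ on $[\frac15,\frac3{10}]$, and $|g_{i+1}|=1$ on the support of $g_i$.

Use (24) with $X=\bar Y$. Its leading term is $g_i'\Gamma g_i'$, which (28) controls. The other terms contain commutators of norm at most $CL^{-1+\mu}$. With (22) we obtain

$$\Delta\|g_i(\bar Y)\psi\|^2\le CL^{-\beta}\|g_{i+1}(\bar Y)\psi\|^2+CL^{1-m}.$$

After $\lceil m/\beta\rceil$ iterations, a number independent of $L$,

$$\big\|\mathbf 1\big(\bar Y\in[\tfrac15,\tfrac3{10}]+\mathbb Z\big)\psi\big\|^2\le CL^{1-m}. \tag{29}$$

*Step 5: the state at flux $\pi$.* Let $\zeta$ be smooth, with $\zeta(y+1)=-\zeta(y)$ and $\zeta=\pm1$ outside $[\frac15,\frac3{10}]+\mathbb Z$. The vector $\psi_\pi=\zeta(\bar Y)\psi$ lies at $\theta=\pi$. By (29), its norm tends to one, and $\|\zeta^{(j)}(\bar Y)\psi\|\le CL^{(1-m)/2}$ for $1\le j<n$. Now (23) with $O=H$ gives

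$$\|(H_\pi-E_0)\psi_\pi\|\le CL^{1+\mu}L^{(1-m)/2}+CL^{2-n+\mu}\le CL^{-\nu}.$$

This proves (18).

For a thin ring with arbitrary $U$, take $\bar Y=Y$, which commutes with $U$. Then $\|{\rm ad}_Y^jH\|\le CNL^{-j}$ directly, and $\|\Gamma\|\le CL^{-\epsilon}$. So (28) is immediate with $\beta=\min(\epsilon,1)/2$, and Steps 4 and 5 apply unchanged.

## IV. Discussion

Neutral operators feel a density interaction only through the coupling between dipoles. This lowers the threshold for Goldstone's theorem from the summable range to the Coulomb exponent. Flux periodicity survives at that exponent as well, because $\pi$ flux can be realized by a spin twist of zero mean. In two dimensions, the concentration of the polarization turns a power-law gain into an estimate to all orders.

For short-range interactions the exponential bounds of [1] remain stronger than ours, and we have taken the $h_x$ to have finite range. Without translation invariance, (12) is an average over positions. The three-dimensional bound (17) establishes periodicity at leading order but does not tend to zero. Whether the energy cost itself vanishes for three-dimensional Coulomb forces remains open.
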